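# OPTIMAL POINTWISE APPROXIMATION OF FRACTIONAL SDES WITH HÖLDER OR DISTRIBUTIONAL DRIFT

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how accurately the solution of $dX=b(X)\,dt+dB$ at the final time can be computed from $N$ measurements of a fractional Brownian motion $B$. The drift has Hölder–Besov regularity $\alpha$, which may be negative. For every Hurst index $H\in(0,1)$, in every dimension, and throughout the Catellier–Gubinelli range $1-1/(2H)<\alpha<1$, the best order for this class of drifts is exactly $N^{-(1/2+\alpha H)}$. The lower bound holds for explicit drifts and covers all methods that use sequentially chosen linear measurements of $B$. The upper bound is attained, without loss in the exponent, by an explicit two-step scheme on an equidistant grid.

## 1. Introduction

Let $B$ be a $d$-dimensional fractional Brownian motion with Hurst index $H\in(0,1)$, and let $X$ solve

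$$dX(t)=b(X(t))\,dt+dB(t),\qquad t\in[0,1],\qquad X(0)=x_0\in\mathbb R^d. \tag{1}$$

The noise makes this equation well posed for very irregular drifts. Extending work of Nualart and Ouknine (2002), Catellier and Gubinelli (2016) showed that $b\in C^\alpha$ with $\alpha>1-1/(2H)$ suffices. For $H<1/2$ this admits distributions. Two numerical questions arise.

1. How small can the error in $X(1)$ be made with $N$ measurements of $B$?
2. Which scheme achieves this, and does it help to choose the measurements adaptively?

Upper bounds have been obtained for Euler schemes. For $\alpha\in(0,1]$, and for bounded drifts with $\alpha=0$, Butkovsky, Dareiotis and Gerencsér (2021) proved the order $\min(1/2+\alpha H,1)-\varepsilon$ in the above range. See also Moritoki (2026) for Lipschitz drifts. For $\alpha<0$, Goudenège, Haress and Richard (2025) proved the order $1/(2(1-\alpha))-\varepsilon$ for an Euler scheme with mollified drift.

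The lower bounds known to us require smooth coefficients or $H=1/2$. They begin with Clark and Cameron (1980). Müller-Gronbach (2004) found the exact asymptotics for sequential evaluation of a Brownian motion in smooth scalar equations. Hefter, Herzwurm and Müller-Gronbach (2019) obtained the corresponding order barrier under local smoothness. Neuenkirch (2008) established the order $H+1/2$ for smooth scalar equations with $H>1/2$ and equidistant evaluation. For irregular drifts and $H=1/2$, Müller-Gronbach and Yaroslavtseva (2023) introduced a coupling of noises. With it, Ellinger, Müller-Gronbach and Yaroslavtseva (2025) showed that, for a scalar Weierstrass drift, evaluation at fixed times cannot beat the order $(1+\alpha)/2$. This is the closest earlier lower bound. To our knowledge, the best order for $H\ne1/2$ has not been determined for any $\alpha<1$.

We answer both questions, up to constants, in the whole range. Put

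$$\gamma=1/2+\alpha H.$$

For every $b\in C^\alpha$, a two-step scheme with $N$ equidistant steps has error $O(N^{-\gamma})$ in every $L_p$ (Theorem 3). Conversely, for drifts such as

$$b(x)=\sum_{j\ge1}2^{-j\alpha}\cos(2^jx_1)\,e_1, \tag{2}$$

every method that uses on average $N$ sequential linear measurements of $B$ makes an error of at least $cN^{-\gamma}$ with probability at least $c$ (Theorem 1). Thus the known Euler order is optimal, up to $\varepsilon$, for $0<\alpha\le 1/(2H)$. For $\alpha<0$ and for $\alpha>1/(2H)$, the best order is strictly higher than the orders quoted above.

Our starting point is the main idea of Müller-Gronbach (2004). The unobserved part of the noise acts on $X(1)$ through an integral with a random weight, and this part remains conditionally Gaussian even under sequential observation. For (1) the weight is

$$\mathcal Y(t)=\mathcal M(t)\,\nabla b(X(t)), \tag{3}$$

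where $\mathcal M(t)$ is the derivative of $X(1)$ with respect to the state at time $t$.

In the smooth case, $\mathcal Y$ can be estimated from a coarse grid and then treated as known. For irregular $b$ it is only a distribution in $t$, and it reacts to the finest unobserved fluctuations of $B$. We turn this sensitivity into the lower bound. We split off from $B$ one Gaussian bump per grid cell and show that the $\mathcal Y$-weighted integral of a bump is conditionally correlated with the amplitude of that bump. Only the state at the start of the cell is estimated from the grid. This estimate is accurate enough when $\gamma>H$, which is precisely the condition $\alpha>1-1/(2H)$.

Section 2 contains the assumptions, Section 3 the results on minimal errors and Section 4 the scheme. The proofs occupy Section 5 and the Appendix.

## 2. Assumptions

Fix a smooth radial function $\vartheta$ on $\mathbb R^d$ with $\vartheta(\xi)=1$ for $|\xi|\le1$ and $\vartheta(\xi)=0$ for $|\xi|\ge2$. Let $S_j$ be the Fourier multiplier with symbol $\vartheta(2^{-j}\xi)$. Put $\Pi_0=S_0$ and $\Pi_j=S_j-S_{j-1}$ for $j\ge1$. The space $C^a$, $a\in\mathbb R$, consists of the tempered distributions $g$ with

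$$\|g\|_{C^a}=\sup_{j\ge0}2^{ja}\|\Pi_jg\|_\infty<\infty.$$

For $0<a<1$ these are the bounded $a$-Hölder functions. Our standing assumption is the following.

**(A)** $1-1/(2H)<\alpha<1$, and $b\in C^\alpha(\mathbb R^d;\mathbb R^d)$ with $\|b\|_{C^\alpha}\le K$.

Under (A), the solutions with the smooth drifts $S_Lb$ converge as $L\to\infty$, uniformly on $[0,1]$ in every $L_p$; see Section 5.2. We denote the limit by $X$. It is the solution of Catellier and Gubinelli, and for $\alpha>0$ it solves (1) in the usual sense.

A lower bound for an individual drift requires that the drift be no smoother than stated. For a ball $U\subset\mathbb R^d$ put

$$w_j(b,U)=2^{j\alpha}\int_U|\Pi_jb(x)|\,dx.$$

**(B)** There are a ball $U$ and $w_*>0$ such that the set $\{j:w_j(b,U)\ge w_*\}$ is infinite and has bounded gaps.

Condition (B) is assumed only where this is said.

## 3. Best rates of convergence

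### 3.1. Methods based on sequential linear measurements

A measurement is a bounded linear map from $C([0,1];\mathbb R^d)$ to $\mathbb R^d$. Point values, local averages and Fourier coefficients are examples. A method collects data

$$y_k=\lambda_k(y_1,\dots,y_{k-1};B),\qquad k=1,2,\dots,$$

where $\lambda_k$ is jointly Borel and is a measurement in its last argument. After each step, a Borel function of the data decides whether to stop. The number $\nu$ of steps must be almost surely finite. The output $\widehat X(1)$ is a Borel function of $(y_1,\dots,y_\nu)$, and the cost is $E\nu$. All these mappings may depend on $b$, $H$ and $x_0$.

Write $\|\cdot\|_p$ for the $L_p$-norm of a random variable, and put

$$e_p^{\rm lin}(N)=\inf\{\|X(1)-\widehat X(1)\|_p:E\nu\le N\}.$$

Define $e_p^{**}(N)$ in the same way for methods that use only point values. Define $e_p^{\rm equi}(N)$ for methods that use $B(1/N),\dots,B(1)$.

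### 3.2. Analysis of minimal errors

**Theorem 1.** *Let $1\le p<\infty$.*

(i) *There is $C=C(d,H,\alpha,K,p)$ such that $e_p^{\rm equi}(N)\le CN^{-\gamma}$ for all $N\in\mathbb N$.*

(ii) *If (B) holds, there is $c>0$ such that, for all $N\in\mathbb N$ and all methods with $E\nu\le N$,*

$$P\big(|X(1)-\widehat X(1)|\ge cN^{-\gamma}\big)\ge c.$$

*Hence, under (B),*

$$e_p^{\rm lin}(N)\asymp e_p^{**}(N)\asymp e_p^{\rm equi}(N)\asymp N^{-(1/2+\alpha H)}.$$

Part (i) follows from Theorem 3 below. Part (ii) follows from a statement about a single frequency band of the drift.

**Theorem 2.** *Let $U$ be a ball and $w_*>0$. There are $c>0$ and $j_0\in\mathbb N$, depending only on $d,H,\alpha,K,x_0,U,w_*$, with the following property. If $j\ge j_0$ and $w_j(b,U)\ge w_*$, then every method with $E\nu\le c\,2^{j/H}$ satisfies*

$$P\big(|X(1)-\widehat X(1)|\ge c\,2^{-j\gamma/H}\big)\ge c.$$

To deduce Theorem 1(ii), take the smallest $j\ge j_0$ with $w_j(b,U)\ge w_*$ and $c2^{j/H}\ge N$. Since the gaps are bounded, $2^{j/H}\le CN$.

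**Example 1.** The series (2) converges as a distribution, and $\Pi_jb(x)=2^{-j\alpha}\cos(2^jx_1)e_1$ for $j\ge1$. So (A) and (B) hold for every $\alpha$ in our range. They continue to hold if $b$ is multiplied by a nonzero constant and any drift from $C^{a}$, $a>\alpha$, is added.

**Remark 1.** Drifts that allow a better order are exceptional. For fixed $U$, the drifts with $w_j(b,U)\to0$ form a closed subspace of $C^\alpha$, which is proper by Example 1. On its open and dense complement, Theorem 2 gives $\limsup_N N^\gamma e_p^{\rm lin}(N)>0$. We do not determine the order for drifts inside this subspace. Nor do we treat the endpoint $\alpha=1-1/(2H)$ or asymptotic constants.

## 4. A two-step scheme of optimal order

Let $n\in\mathbb N$, $h=1/n$ and $t_l=lh$. Let $J$ be the integer with $2^J\le n^H<2^{J+1}$, and put

$$b_n=\begin{cases}b,&\alpha>0,\\ S_Jb,&\alpha\le0.\end{cases}$$

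We apply the two-step Adams–Bashforth rule to the drift. Set $\widehat X_n(t_{-1})=\widehat X_n(0)=x_0$ and

$$\widehat X_n(t_{l+1})=\widehat X_n(t_l)+\frac h2\Big(3b_n(\widehat X_n(t_l))-b_n(\widehat X_n(t_{l-1}))\Big)+B(t_{l+1})-B(t_l). \tag{4}$$

The scheme needs $n$ values of $B$ and $n$ values of $b_n$.

**Theorem 3.** *For $1\le p<\infty$ there is $C=C(d,H,\alpha,K,p)$ such that, for all $n\in\mathbb N$,*

$$\Big\|\max_{0\le l\le n}|X(t_l)-\widehat X_n(t_l)|\Big\|_p\le Cn^{-\gamma}.$$

**Remark 2.** For $\alpha<0$, condition (A) gives

$$\gamma-\frac1{2(1-\alpha)}=\frac{|\alpha|\,(1-2H(1-\alpha))}{2(1-\alpha)}>0.$$

For example, a Dirac drift in dimension one belongs to $C^{-1}$. For $H=0.1$, Theorem 3 yields the order $0.4$, while the bound of Goudenège, Haress and Richard (2025) yields $0.25-\varepsilon$.

## 5. Proofs

Section 5.1 estimates integrals along $B$, and Section 5.2 approximates the random weight. Theorem 2 is proved in Section 5.3 and Theorem 3 in Section 5.4. The proof of Theorem 3 uses only Lemmas 1–3, so we may apply that theorem from Lemma 4 onwards.

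Positive constants $c,C$ depend only on $d,H,\alpha,K$ and on the order $q\ge2$ of the moment considered. In Section 5.3 they may also depend on $x_0,U,w_*$. A function is called *smooth* if it and all its derivatives are bounded. We write $[f]_a$ for the $a$-Hölder seminorm on $[0,1]$. We put

$$\beta=1+(\alpha-1)H\in(1/2,1)$$

and fix $\beta'\in(1/2,\beta)$ and $\rho\in(1-\beta',1/2)$.

We use four standard facts.

*Frequency bounds.* Let $T_\sigma g(x)=Eg(x+\sigma\xi)$, where $\xi$ is standard normal and $0<\sigma\le1$. Then

$$\|\nabla^k\Pi_jg\|_\infty\le C_k2^{jk}\|\Pi_jg\|_\infty,\qquad \|T_\sigma\Pi_jg\|_\infty\le Ce^{-c\sigma^24^j}\|\Pi_jg\|_\infty; \tag{5}$$

see Bahouri, Chemin and Danchin (2011), Section 2.1. Summation over $j$ gives, for $k=1,2,3$,

$$\|\nabla^kS_jb\|_\infty\le C2^{j(k-\alpha)},\qquad\|\nabla^kT_\sigma b\|_\infty\le C\sigma^{\alpha-k}. \tag{6}$$

*Prediction.* Represent $B$ as in Mandelbrot and Van Ness (1968),

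$$B(t)=c_H\int_{-\infty}^t\big((t-u)^{H-1/2}-(-u)_+^{H-1/2}\big)\,dW(u),$$

and let $\mathcal F_s$ be generated by the increments of $W$ up to time $s$. Given $\mathcal F_s$, with $0\le s<t$, the vector $B(t)$ is normal with covariance $v^2(t-s)^{2H}I$, where $0<v\le1$. Differentiating the kernel shows that its conditional mean $m_s(t)$ satisfies

$$\|\partial_t^km_s(t)\|_q\le C(t-s)^{H-k},\qquad k=1,2. \tag{7}$$

*The Cameron–Martin space.* Let $\mathcal H$ be the Cameron–Martin space of one component of $B$ on $[0,1]$. Let $f$ belong to the Sobolev space $W^{H+1/2,2}(\mathbb R)$, with $f(0)=0$. By the spectral representation of $B$, the restriction of $f$ to $[0,1]$ belongs to $\mathcal H$, and

$$\|f\|_{\mathcal H}^2\le C\int_{\mathbb R}|\xi|^{2H+1}|\hat f(\xi)|^2\,d\xi. \tag{8}$$

*Kolmogorov's criterion.* Put $\|Z\|_{\rm sg}=\inf\{L>0:E\exp(|Z|^2/L^2)\le2\}$. If a continuous process satisfies $\|Z(t)-Z(s)\|_{\rm sg}\le L|t-s|^a$, then $\|[Z]_{a'}\|_{\rm sg}\le C_{a,a'}L$ for $0<a'<a\le 1$. The analogous statement holds for the family of all $L_q$-norms. See Friz and Victoir (2010), Appendix A.

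### 5.1. Integrals along fractional Brownian motion

The first lemma follows the martingale argument of Catellier and Gubinelli (2016). We allow a delay in order to cover discrete sums.

**Lemma 1.** *Let $g$ be smooth, $0\le s<t\le1$, and let $\zeta$ be $\mathcal F_s$-measurable. Let $\kappa$ be a Borel function with $0\le\kappa(u)\le u\le\kappa(u)+\delta$. Then*

$$\Big\|\int_s^t\Pi_jg(\zeta+B(\kappa(u)))\,du\Big\|_{\rm sg}\le C\|\Pi_jg\|_\infty\min\Big(t-s,\sqrt{(2^{-j/H}+\delta)(t-s)}\Big). \tag{9}$$

*If, moreover, $-1/(2H)<a<0$ and $\delta\le C2^{-j/H}$ for all $j$ with $\Pi_jg\ne0$, then*

$$\Big\|\int_s^tg(\zeta+B(\kappa(u)))\,du\Big\|_{\rm sg}\le C_a\|g\|_{C^a}(t-s)^{1+aH}. \tag{10}$$

**Proof.** We may assume that $g$ is scalar and $\|\Pi_jg\|_\infty=1$. Let $y(u)$ be the integrand in (9), and put $\ell=2^{-j/H}+\delta$. The bound $t-s$ is trivial, so assume $t-s\ge\ell$.

For $z\ge s$ and $u>z+\delta$, the second bound in (5) gives

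$$|E(y(u)|\mathcal F_z)|\le C\exp\big(-c4^j(u-z-\delta)^{2H}\big).$$

Hence $V(z)=E(\int_z^ty(u)\,du\,|\,\mathcal F_z)$ satisfies $|V(z)|\le C\ell$. Divide $[s,t]$ into $\lceil(t-s)/\ell\rceil$ equal intervals $[z_k,z_{k+1}]$. Then

$$\int_s^ty(u)\,du=V(s)+\sum_k\Big(\int_{z_k}^{z_{k+1}}y(u)\,du+V(z_{k+1})-V(z_k)\Big).$$

The summands are martingale differences bounded by $C\ell$, and Azuma's inequality gives (9).

For (10), sum (9) over $j$. Use the first bound in the minimum when $2^j\le(t-s)^{-H}$ and the second otherwise. Both sums are geometric. ∎

**Lemma 2.** *Let $g$ be smooth, $y(t)=g(x_0+B(t))$, and*

$$\epsilon_l=\frac h2\big(y(t_l)+y(t_{l+1})\big)-\int_{t_l}^{t_{l+1}}y(u)\,du.$$

*Then, for $0\le i<k\le n$,*

$$\Big\|\sum_{l=i}^{k-1}\epsilon_l\Big\|_q\le C\|\nabla g\|_\infty\,h^{H+1/2}(t_k-t_i)^{1/2}.$$

**Proof.** Assume $\|\nabla g\|_\infty=1$. Then $\|\epsilon_l\|_q\le Ch^{1+H}$.

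The function $(x,\sigma)\mapsto T_\sigma g(x)$ has first derivatives bounded by $C$ and second derivatives bounded by $C/\sigma$. For $t>t_l$ put

$$G(t)=E(y(t)|\mathcal F_{t_l})=T_{v(t-t_l)^H}\,g(x_0+m_{t_l}(t)).$$

The chain rule and (7) give $\|G''(t)\|_q\le C(t-t_l)^{H-2}$.

For $l'>l$, the conditional expectation $E(\epsilon_{l'}|\mathcal F_{t_l})$ is the trapezoidal error of $G$ on $[t_{l'},t_{l'+1}]$. It is therefore bounded by $h^2\int_{t_{l'}}^{t_{l'+1}}|G''|$. Thus $V_l=E(\sum_{l'=l}^{k-1}\epsilon_{l'}|\mathcal F_{t_l})$ satisfies

$$\|V_l\|_q\le Ch^{1+H}+Ch^2\int_h^\infty u^{H-2}\,du\le Ch^{1+H}.$$

With $V_k=0$ we have

$$\sum_{l=i}^{k-1}\epsilon_l=V_i+\sum_{l=i}^{k-1}(\epsilon_l+V_{l+1}-V_l).$$

The last sum consists of martingale differences. Burkholder's inequality gives the bound $Ch^{1+H}(k-i)^{1/2}$, as claimed. ∎

### 5.2. Approximation of the random weight

Let $b$ be smooth. Put $\kappa_1(u)=\lfloor nu\rfloor/n$ and $\kappa_2(u)=(\kappa_1(u)-h)_+$. For a continuous path $y$ define

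$$\Psi(y)(t)=\int_0^tb(y(u))\,du,\qquad \Psi_n(y)(t)=\frac12\int_0^t\big(3b_n(y(\kappa_1(u)))-b_n(y(\kappa_2(u)))\big)\,du.$$

Then $X=x_0+B+\Psi(X)$. The equation $\widehat X_n=x_0+B+\Psi_n(\widehat X_n)$ extends the scheme (4) to $[0,1]$. Define $A$ and $\mathcal M$ by

$$A(t)=\int_0^t\nabla b(X(u))\,du,\qquad\mathcal M(t)=I+\int_t^1\mathcal M(u)\,dA(u).$$

The following bounds, whose constants do not involve derivatives of $b$, are proved in the Appendix.

**Lemma 3.** *Let $Y$ be $\widehat X_n$, or the solution of (1) for any smooth drift of $C^\alpha$-norm at most $K$.*

(i) *For every Borel functional $\Phi\ge0$,*

$$E\Phi(Y)\le C\|\Phi(x_0+B)\|_2,\qquad E\Phi(x_0+B)\le C\|\Phi(Y)\|_2.$$

(ii) *With $R=Y-x_0-B-\Psi(Y)$,*

$$\big\|\sup_t|Y(t)-X(t)|\big\|_q\le C\|[R]_\rho\|_{2q}.$$

(iii) *We have $\|A(t)-A(s)\|_q\le C|t-s|^\beta$. The seminorms $[A]_{\beta'}$, $[\mathcal M]_{\beta'}$ and $[\Psi(X)]_{\min(\gamma,1)}$ have $L_q$-norm at most $C$.*

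*Reduction to smooth drifts.* Let $b$ satisfy (A). The drifts $S_Lb$ are smooth, have $C^\alpha$-norm at most $CK$, and form a Cauchy sequence in $C^{\alpha-1}$. By Lemma 3(i), (ii) and (10) with $a=\alpha-1$, the corresponding solutions form a Cauchy sequence in $L_q(\Omega;C([0,1];\mathbb R^d))$. This proves the convergence asserted in Section 2.

For fixed $j$ and large $L$ we have $\Pi_jS_Lb=\Pi_jb$. For fixed $n$, the scheme for $S_Lb$ converges pathwise to the scheme for $b$. Indeed, the two coincide for large $L$ if $\alpha\le0$, while $S_Lb\to b$ uniformly if $\alpha>0$. Hence Theorems 2 and 3 pass to the limit. **From now on $b$ is smooth.**

Put

$$r=n^{-H},\qquad\theta=hr^\alpha=rh^\beta=n^{-\gamma-1/2},\qquad I_l=[t_l,t_{l+1}].$$

We use the bumps

$$f_l(t)=r\varphi(nt-l),\qquad\varphi(u)=c_0\big(u(1-u)\big)_+^{a_0},\qquad a_0=\min(1,2H).$$

We have $|\hat\varphi(\xi)|\le Cc_0(1+|\xi|)^{-1-a_0}$ and $a_0>H$. So the periodization of $|\xi|^{2H+1}|\hat\varphi(\xi)|^2$ is bounded. By (8), scaling and Parseval's identity, we can fix $c_0=c_0(H)\in(0,1]$ such that

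$$\Big\|\sum_lz_lf_l\Big\|_{\mathcal H}^2\le\frac12\sum_lz_l^2\qquad\text{for all }n\text{ and }z\in\mathbb R^n. \tag{11}$$

Moreover, $a_0\alpha>-1$ by (A), so

$$\int_0^1\varphi(u)^\alpha\,du<\infty. \tag{12}$$

By variation of constants, the Jacobian of $X(1)$ with respect to $z\in\mathbb R^d$ under the perturbation $B\mapsto B+zf_l$ is

$$D_l=\int_{I_l}\mathcal Y(t)f_l(t)\,dt,$$

with the weight $\mathcal Y$ from (3). Near $t=1$ we approximate it by

$$\widehat D_l=\int_{I_l}\nabla b(Y_l(t))f_l(t)\,dt,\qquad Y_l(t)=\widehat X_n(t_l)+B(t)-B(t_l).$$

Theorem 3 and Lemma 3(iii) give

$$\Big\|\sup_{t\in I_l}|X(t)-Y_l(t)|\Big\|_2\le Cn^{-\min(\gamma,1)}=o(r). \tag{13}$$

**Lemma 4.** *There is $\varepsilon=\varepsilon(H,\alpha)>0$ such that, for $0<\tau\le1/2$ and $1-\tau\le t_l<1$,*

$$\|D_l\|_2\le C\theta,\qquad\|D_l-\widehat D_l\|_2\le C(\tau^{\beta'}+n^{-\varepsilon})\theta.$$

**Proof.** The function $f_l$ vanishes at both ends of $I_l$ and has total variation at most $2r$. Integration by parts therefore gives, for every continuous process $Z$,

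$$\Big\|\int_{I_l}Z(t)f_l(t)\,dt\Big\|_2\le2r\sup_{t\in I_l}\Big\|\int_{t_l}^tZ(u)\,du\Big\|_2. \tag{14}$$

Let $t\in I_l$. Since $|\mathcal M(t_l)-I|\le[\mathcal M]_{\beta'}\tau^{\beta'}$, Young's integral inequality and Lemma 3(iii) yield

$$\Big\|\int_{t_l}^t(\mathcal M-I)\,dA\Big\|_2\le C(\tau^{\beta'}h^\beta+h^{2\beta'}). \tag{15}$$

As $\|A(t)-A(t_l)\|_2\le Ch^\beta$ and $2\beta'>1>\beta$, the first claim follows.

Next split $b=S_Lb+(b-S_Lb)$. For the first part use (6) and (13). For the second part, sum (9) with $\delta=0$ over $j\ge L$. This applies to $Y_l$ with $\zeta=\widehat X_n(t_l)-B(t_l)$, and to $X$ through Lemma 3(i). With $\mu=\alpha-1+1/(2H)>0$ we obtain

$$\Big\|\int_{t_l}^t\big(\nabla b(X(u))-\nabla b(Y_l(u))\big)\,du\Big\|_2\le Ch\,2^{L(2-\alpha)}n^{-\min(\gamma,1)}+Ch^{1/2}2^{-L\mu}.$$

Choose $L$ with $2^L\le n^{H+\varepsilon'}<2^{L+1}$. The right side is then at most

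$$Ch^\beta\big(n^{H-\min(\gamma,1)+\varepsilon'(2-\alpha)}+n^{-\varepsilon'\mu}\big).$$

Both exponents are negative for small $\varepsilon'>0$. Together with (14) and (15), this proves the second claim. ∎

### 5.3. Proof of the lower bound in Theorem 2

We begin with a finite-dimensional inequality. It is a nonlinear form of the principle that a Gaussian quadratic form of high rank cannot be recovered from few linear measurements. For earlier uses of that principle, see Davie and Gaines (2001) and Dickinson (2007).

**Lemma 5.** *Let $\eta$ be standard normal in $\mathbb R^m$ and independent of a random element $B'$. Let $\mathfrak A$ be generated by $B'$ and by sequential scalar linear measurements of $\eta$, whose expected number is at most $N$. The measurements and the stopping rule may depend on $B'$. Let $F=F(B',\eta)$ be real, square integrable, and $C^1$ in $\eta$ with bounded gradient. Then, for every $\sigma(B')$-measurable matrix $G$ of operator norm at most one,*

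$$|E\langle\nabla_\eta F,G\eta\rangle|\le\sqrt{2m}\,\|F-E(F|\mathfrak A)\|_2+\sqrt{2N}\,\|\nabla_\eta F\|_2.$$

**Proof.** Let $Q$ be the orthogonal projection onto the span of the measured directions, and put $Q^\perp=I-Q$. Both $Q$ and $Q\eta$ are $\mathfrak A$-measurable. Given $\mathfrak A$, the vector $Z=Q^\perp\eta$ is centered normal with covariance $Q^\perp$.

This is the usual conditioning property of sequential measurements; see Traub, Wasilkowski and Woźniakowski (1988). It follows by induction, since each new direction, and each decision to stop, is determined by $B'$ and the preceding data. In particular,

$$E|Q\eta|^2=m-E\operatorname{tr}Q^\perp=E\operatorname{tr}Q\le N.$$

Gaussian integration by parts in $Z$ gives

$$E\langle\nabla_\eta F,Q^\perp G\eta\rangle=E(FV),\qquad V=\langle Z,GQ\eta\rangle+\big(\langle Z,GZ\rangle-\operatorname{tr}(Q^\perp G)\big).$$

Given $\mathfrak A$, the two terms of $V$ are centered and uncorrelated. Their variances are at most $|Q\eta|^2$ and $2\operatorname{tr}Q^\perp$. Hence $EV^2\le2m$, and $F$ may be replaced by $F-E(F|\mathfrak A)$ in $E(FV)$.

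For the remaining part,

$$E|QG\eta|^2=E|QGQ\eta|^2+E\operatorname{tr}(QGQ^\perp G^\top Q)\le2N.$$

Apply the Cauchy–Schwarz inequality to both parts. ∎

Now let $j\ge1$ satisfy $w_j(b,U)\ge w_*$, and take $n=\lceil2^{j/H}\rceil$. Then $1/2\le r2^j\le1$. For $\tau\in(0,1/2]$, to be chosen later, put $\Lambda=\{l:1-\tau\le t_l<1\}$.

On an enlarged probability space we can write

$$B=B'+\sum_{l\in\Lambda}\eta_lf_l, \tag{16}$$

where the $\eta_l$ are independent standard normal vectors in $\mathbb R^d$, independent of $B'$. To see this, let $\Sigma$ be the Gram matrix of $(f_l)_{l\in\Lambda}$ in $\mathcal H$. By (11), $\Sigma\le I/2$. For each coordinate $i$ put

$$(\eta_l^i)_{l\in\Lambda}=(\langle f_l,B^i\rangle)_{l\in\Lambda}+(I-\Sigma)^{1/2}\xi^i.$$

Here $\langle f_l,B^i\rangle$ is the Paley–Wiener integral, and the $\xi^i$ are new independent standard normal vectors. Then $\eta$ is standard normal and $E(B^i(t)\eta_l^i)=f_l(t)$. So the Gaussian process $B'$ defined by (16) is independent of $\eta$.

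Put $\mathfrak B=\sigma(B')$. Since $B'=B$ on the grid, all values $\widehat X_n(t_l)$ are $\mathfrak B$-measurable.

**Lemma 6.** *There are $c_1>0$ and $j_1$, independent of $\tau$, such that for $j\ge j_1$ and $l\in\Lambda$,*

$$E\big|E(\widehat D_l\eta_l|\mathfrak B)\big|\ge c_1\theta.$$

**Proof.** On $I_l$ we have $Y_l=Y_l'+\eta_lf_l$, where

$$Y_l'(t)=\widehat X_n(t_l)+B'(t)-B'(t_l)$$

is $\mathfrak B$-measurable. Gaussian integration by parts gives $E(\nabla b(x+\sigma\eta_l)\eta_l)=\sigma T_\sigma\Delta b(x)$. Hence $E(\widehat D_l\eta_l|\mathfrak B)=\theta\Gamma_l$, where

$$\Gamma_l=r^{2-\alpha}\int_0^1\varphi(u)^2\,(T_{r\varphi(u)}\Delta b)\big(Y_l'(t_l+hu)\big)\,du.$$

Let $\Gamma(x)$ be the same expression with the path $Y_l'$ replaced by the constant $x$. By (6) and (12), $\|\Gamma\|_\infty\le C$. If $\sup_{I_l}|Y_l'-x|\le\delta r$, then (6) with $k=2,3$ gives

$$|\Gamma_l-\Gamma(x)|\le C\int_0^1\varphi(u)^\alpha\min(1,\delta/\varphi(u))\,du. \tag{17}$$

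By (12), the right side tends to zero with $\delta$.

*Step 1: $\Gamma$ is large on a set of positive measure.* The function $r^\alpha\Gamma$ is obtained from $b$ by the Fourier multiplier $\mathfrak m(r\xi)$, where

$$\mathfrak m(\xi)=-|\xi|^2\int_0^1\varphi(u)^2e^{-\varphi(u)^2|\xi|^2/2}\,du.$$

This symbol is infinitely differentiable and vanishes only at zero. Dividing the symbol of $\Pi_j$ by it gives

$$r^{-\alpha}\Pi_jb=\big(r^{-d}k(\cdot/r)\big)*\Gamma.$$

Since $r2^j\in[1/2,1]$, the kernel $k$ ranges over a bounded set of Schwartz functions. Let $U'$ be the ball $U$ with its radius increased by one. Then

$$cw_*\le\int_Ur^{-\alpha}|\Pi_jb|\le C\int_{U'}|\Gamma|+Cr.$$

As $\Gamma$ is bounded, there is $c_2>0$ such that, for large $j$, the set

$$O=\{x\in U':|\Gamma(x)|\ge2c_2\}$$

has Lebesgue measure at least $c_2$. Fix $\delta>0$ for which the right side of (17) is at most $c_2$.

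*Step 2: the solution stays near a point of $O$ with positive probability.* Consider the set of paths

$$\mathcal E=\Big\{y:\ y(t_l)\in O,\ \sup_{t\in I_l}|y(t)-y(t_l)|\le\delta r/3\Big\}.$$

Fix $e\in\mathcal H$ with $e=1$ on $[1/2,1]$. Projection onto $e$ gives $B=B''+\zeta e$, where $\zeta$ is a nondegenerate normal vector independent of $B''$.

For $y=x_0+B$, the second condition in $\mathcal E$ involves only $B''$, because $t_l\ge1/2$. By scaling, it has probability $p_0=P(\sup_{[0,1]}|B|\le\delta/3)>0$. Since $E|B''(t_l)|^2\le d$, it holds together with $|B''(t_l)|\le(2d/p_0)^{1/2}$ with probability at least $p_0/2$. On this event, the density of $\zeta$ is bounded below on $O-x_0-B''(t_l)$. Thus $P(x_0+B\in\mathcal E)\ge c$. The second inequality in Lemma 3(i) gives $P(X\in\mathcal E)\ge c$.

*Step 3: conclusion.* Given $B$, the vector $\eta_l$ is normal with covariance between $I/2$ and $I$. Its conditional mean has second moment at most $d$. This mean is therefore bounded by a constant outside an event of probability $P(X\in\mathcal E)/2$. Consequently,

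$$P(X\in\mathcal E,\ |\eta_l|\le\delta/3)\ge c.$$

By (13), for large $j$ we may add the condition $\sup_{I_l}|X-Y_l|\le\delta r/3$ and retain half of this probability. On the resulting event, $X(t_l)\in O$ and $\sup_{I_l}|Y_l'-X(t_l)|\le\delta r$. So $|\Gamma_l|\ge c_2$ there, by (17). ∎

**Proof of Theorem 2.** Let $a_l$ be a $\mathfrak B$-measurable unit vector in the direction of $E(\widehat D_l\eta_l|\mathfrak B)$. By Lemmas 4 and 6,

$$E\langle a_l,D_l\eta_l\rangle\ge\big(c_1-C\tau^{\beta'}-Cn^{-\varepsilon}\big)\theta.$$

Fix $\tau$, and then $j_0\ge j_1$, such that for $j\ge j_0$ the right side is at least $c_1\theta/2$ and $|\Lambda|\ge\tau n/2$.

Consider a method with $E\nu\le N$, and let $\mathfrak A$ be generated by $B'$ and its data. By (16), given $B'$ the data amount to $d\nu$ sequential scalar linear measurements of $\eta$.

Apply Lemma 5 to each coordinate $F=X^i(1)$, with $(G\eta)_l=a_l^i\eta_l$, and sum over $i$. The Jacobian of $X(1)$ with respect to $\eta_l$ is $D_l$, so $\|\nabla_\eta F\|_2\le C\sqrt n\,\theta$ by Lemma 4. We obtain

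$$cn\theta\le\sum_{l\in\Lambda}E\langle a_l,D_l\eta_l\rangle\le C\sqrt n\,\|X(1)-E(X(1)|\mathfrak A)\|_2+C\sqrt{Nn}\,\theta.$$

If $N\le c'n$ with $c'$ small enough, it follows that

$$\|X(1)-E(X(1)|\mathfrak A)\|_2\ge c\sqrt n\,\theta=cn^{-\gamma}. \tag{18}$$

Let $\widetilde X$ be a conditionally independent copy of $X(1)$ given $\mathfrak A$. By (18), $\|X(1)-\widetilde X\|_2\ge cn^{-\gamma}$. Since $\widehat X_n(1)$ is $\mathfrak A$-measurable, Theorem 3 gives

$$\|X(1)-\widetilde X\|_4\le2\|X(1)-\widehat X_n(1)\|_4\le Cn^{-\gamma}.$$

By the Paley–Zygmund inequality, $P(|X(1)-\widetilde X|\ge2cn^{-\gamma})\ge2c$ for some $c>0$.

The output $\widehat X(1)$ of the method is also $\mathfrak A$-measurable. Hence $X(1)-\widehat X(1)$ and $\widetilde X-\widehat X(1)$ have the same law, and the triangle inequality gives

$$P\big(|X(1)-\widehat X(1)|\ge cn^{-\gamma}\big)\ge c.$$

Since $2^{j/H}\le n\le2\cdot2^{j/H}$, the theorem follows. ∎

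### 5.4. Proof of the upper bound in Theorem 3

Put $R_n=\Psi_n(x_0+B)-\Psi(x_0+B)$. It suffices to prove, for all $q\ge2$ and $s<t$, that

$$\|R_n(t)-R_n(s)\|_q\le Cn^{-\gamma}(t-s)^{1/2}. \tag{19}$$

Indeed, Kolmogorov's criterion then gives $\|[R_n]_\rho\|_q\le Cn^{-\gamma}$. Lemma 3(i) transfers this bound to $\Psi_n(\widehat X_n)-\Psi(\widehat X_n)$, and Lemma 3(ii) yields the theorem.

Split $b=S_Jb+(b-S_Jb)$. By (9) with $\delta=0$, the second part contributes to the increment of $\Psi(x_0+B)$ at most

$$C\sum_{j\ge J}2^{-j(\alpha+1/(2H))}(t-s)^{1/2}\le Cn^{-\gamma}(t-s)^{1/2}$$

in $L_q$. It contributes to $\Psi_n$ only if $\alpha>0$. In that case (9) with $\delta=2h$ gives the bound

$$C\sum_{j\ge J}2^{-j\alpha}h^{1/2}(t-s)^{1/2}\le Cn^{-\gamma}(t-s)^{1/2}.$$

It remains to treat $g=S_Jb$. By (6), $L=\|\nabla g\|_\infty$ satisfies $Lh^{H+1/2}\le Cn^{-\gamma}$. Put $y(u)=g(x_0+B(u))$. The integrand

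$$\tfrac32y(\kappa_1(u))-\tfrac12y(\kappa_2(u))-y(u)$$

has $L_q$-norm at most $CLh^H$. This gives the bound (19) on intervals of length at most $h$.

Now let $s=t_i$ and $t=t_k$. Write $y_l=y(t_l)$ and $y_{-1}=y_0$. With $\epsilon_l$ as in Lemma 2, the integral over $[s,t]$ equals

$$\sum_{l=i}^{k-1}\epsilon_l+\frac h2\big((y_i-y_{i-1})-(y_k-y_{k-1})\big).$$

The last term has $L_q$-norm at most $CLh^{1+H}$, and Lemma 2 bounds the sum. Together they are at most $CLh^{H+1/2}(t-s)^{1/2}$.

A general interval is the union of at most one interval between grid points and at most two intervals of length at most $h$. This proves (19). ∎

## Appendix

We prove Lemma 3. The combination of Girsanov's theorem with Young integration is due to Catellier and Gubinelli (2016). Stability with respect to the $C^{\alpha-1}$-norm of the drift is also known; see Galeati and Gerencsér (2025). We give the argument because we need it uniformly for the schemes (4).

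Call a process $\psi$ *admissible* if it is adapted to the filtration of $B$, has paths in $\mathcal H^d$, and satisfies

$$E\exp(a\|\psi\|_{\mathcal H}^2)\le C_a\qquad\text{for every }a>0,$$

where $C_a$ depends only on $a,d,H,\alpha,K$. Convex combinations of admissible processes are admissible.

We use Girsanov's theorem in the following form; see Decreusefond and Üstünel (1999) and Nualart and Ouknine (2002). The process $B$ has a Volterra representation by a Brownian motion $\widetilde W$ with the same filtration. The associated isometry $\mathcal K:L_2([0,1])\to\mathcal H$ has a nonanticipating inverse. If $\psi$ is admissible, then $B+\psi$ is a fractional Brownian motion under $Z\,dP$, where

$$Z=\exp\Big(-\int_0^1\mathcal K^{-1}\psi\cdot d\widetilde W-\tfrac12\|\psi\|_{\mathcal H}^2\Big).$$

Admissibility bounds all positive and negative moments of $Z$. By the Cauchy–Schwarz inequality, for $\Phi\ge0$,

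$$E\Phi(B+\psi)\le C\|\Phi(B)\|_2,\qquad E\Phi(B)\le C\|\Phi(B+\psi)\|_2. \tag{20}$$

In particular, bounds in $\|\cdot\|_{\rm sg}$ transfer from $B$ to $B+\psi$, up to a constant factor.

**Lemma 7.** *The processes $\Psi(X)$ and $\Psi_n(\widehat X_n)$ are admissible.*

**Proof.** We first consider $\Psi(x_0+B)$ and $\Psi_n(x_0+B)$. They are fixed linear combinations of processes

$$V(t)=\int_0^tg(x_0+B(\kappa(u)))\,du,$$

where $(g,\kappa)$ is $(b,\mathrm{id})$, $(b_n,\kappa_1)$ or $(b_n,\kappa_2)$.

*The case $\alpha>0$.* By (A), we can choose $\lambda$ with

$$\max(0,H-1/2)<\lambda<\min(1/2,\alpha H).$$

The path $b(x_0+B)$ has $\lambda$-Hölder norm at most $\Xi=C(1+[B]_{\lambda/\alpha}^\alpha)$. Extend $V'$ by zero to $\mathbb R$. Then

$$\|V'(\cdot+z)-V'\|_{L_2(\mathbb R)}\le C\Xi|z|^\lambda,\qquad|z|\le1.$$

To check this, note that the endpoints of $[0,1]$ contribute at most $C\Xi|z|^{1/2}$. The interior bound is immediate if $\kappa=\mathrm{id}$ or $|z|\ge h$. In the remaining case, the jumps contribute at most $C\Xi h^\lambda(|z|/h)^{1/2}\le C\Xi|z|^\lambda$.

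It follows that $V'$ has norm at most $C\Xi$ in $W^{H-1/2,2}(\mathbb R)$. After a smooth cutoff outside $[0,1]$, (8) gives $\|V\|_{\mathcal H}\le C\Xi$. Since $\alpha<1$, Fernique's theorem shows that $V$ is admissible.

*The case $\alpha\le0$.* Here $H<1/2$. Choose $\alpha'\in(1-1/(2H),\alpha)$ and $\lambda\in(H+1/2,1+\alpha'H)$. By extension and (8), $\|f\|_{\mathcal H}\le C[f]_\lambda$ whenever $f(0)=0$.

Split $g=S_Lg+(g-S_Lg)$, and accordingly $V=V_1+V_2$. As $S_Lg$ is bounded, $\|V_1\|_{\mathcal H}\le C_L$. Moreover, $\|g-S_Lg\|_{C^{\alpha'}}\le C2^{-L(\alpha-\alpha')}$. Estimate (10) applies to all three pairs $(g,\kappa)$, because $\Pi_jb_n=0$ for $j>J+1$. With Kolmogorov's criterion it gives

$$\big\|\,\|V_2\|_{\mathcal H}\big\|_{\rm sg}\le C2^{-L(\alpha-\alpha')}.$$

Given $a>0$, choose $L$ so large that $E\exp(2a\|V_2\|_{\mathcal H}^2)\le2$. Thus $V$ is admissible.

*Passage to the solutions.* Let $\Theta$ be $\Psi$ or $\Psi_n$. For every continuous driving path, the equation $Y=x_0+B+\Theta(Y)$ has a unique solution, which is a Borel function of that path. Apply Girsanov's theorem with $\psi=-\Theta(x_0+B)$. The path $x_0+B$ solves the equation driven by $B+\psi$. So its law under $Z\,dP$ is the law of $Y$ under $P$. Hence

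$$E\exp(a\|\Theta(Y)\|_{\mathcal H}^2)\le\|Z\|_2\,\big(E\exp(2a\|\Theta(x_0+B)\|_{\mathcal H}^2)\big)^{1/2}\le C_a.\qquad∎$$

**Proof of Lemma 3.** Part (i) follows from Lemma 7 and (20).

For the other parts we need a deterministic estimate. Let $\lambda\in\{\rho,\beta'\}$, and let $G$, $R$ and $z$ be Lipschitz paths with $dz=(dG)z+dR$. Then

$$\sup_t|z(t)|+[z]_\lambda\le C\exp\big(C[G]_{\beta'}^{1/\beta'}\big)\big(|z(0)|+[R]_\lambda\big). \tag{21}$$

Indeed, $\lambda+\beta'>1$. On an interval $I=[s,s+\ell]$, Young's integral inequality therefore gives

$$\ell^\lambda[z]_{\lambda,I}\le[R]_\lambda+C[G]_{\beta'}\ell^{\beta'}\big(|z(s)|+\ell^\lambda[z]_{\lambda,I}\big).$$

If $C[G]_{\beta'}\ell^{\beta'}\le1/2$, then $\ell^\lambda[z]_{\lambda,I}\le2[R]_\lambda+|z(s)|$. Iterating over at most $C(1+[G]_{\beta'}^{1/\beta'})$ equal intervals proves (21).

For $a\in[0,1]$ put

$$A_a(t)=\int_0^t\nabla b\big(aY(u)+(1-a)X(u)\big)\,du.$$

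The process $aY+(1-a)X$ is an admissible shift of $x_0+B$. Also $\|\nabla b\|_{C^{\alpha-1}}\le C$, and $-1/(2H)<\alpha-1<0$. By (10), (20) and Kolmogorov's criterion,

$$\|A_a(t)-A_a(s)\|_{\rm sg}\le C|t-s|^\beta,\qquad\|[A_a]_{\beta'}\|_{\rm sg}\le C, \tag{22}$$

uniformly in $a$. The same bounds hold for $G=\int_0^1A_a\,da$. Since $1/\beta'<2$, the exponential factor in (21) has bounded moments of every order.

The difference $z=Y-X$ solves $dz=(dG)z+dR$ with $z(0)=0$. So (21) with $\lambda=\rho$ and the Cauchy–Schwarz inequality prove (ii).

The claims on $A=A_0$ in (iii) are contained in (22). The claim on $\mathcal M$ follows from (21) with $\lambda=\beta'$ and $R=0$, after transposition and time reversal. Finally, if $\alpha>0$, then $\Psi(X)$ has Lipschitz constant at most $C$. If $\alpha\le0$, then $\gamma\le1/2<\beta$, and the bound on $[\Psi(X)]_\gamma$ follows from (10) with $g=b$ and exponent $\alpha-1$, together with (i). ∎
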